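# The Jones polynomial and the volume of arborescent knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Jones polynomial of a prime arborescent knot bounds its twist number, and hence its hyperbolic volume. The bound is a fixed power of one plus the maximum modulus of the polynomial on the unit circle. No alternation, adequacy or high twisting is assumed. We also prove that a polynomial whose value at $-1$ is squarefree is the Jones polynomial of only finitely many prime arborescent knots. Both results follow from a lower bound for the Kauffman bracket near $t=-1$, where the Temperley–Lieb module of a Conway sphere carries an invariant form of signature $(1,1)$.

## 1 Introduction

How much of the geometry of a knot $K$ is determined by its Jones polynomial $V_K$ [1] is a long-standing problem. For alternating knots, the span of $V_K$ is the crossing number [2, 3, 4]. Lackenby showed that their hyperbolic volume is comparable to the number of twist regions [5], and Dasbach and Lin read this number off two coefficients of $V_K$ [6]. Futer, Kalfagianni and Purcell obtained similar estimates for highly twisted adequate links, for Conway sums of alternating tangles and for large families of Montesinos links, and asked how far such relations extend [7, 8, 9].

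A related question is how many knots can share a polynomial. Kanenobu found infinite families with the same Jones polynomial [10]. Stoimenow proved that no such family exists among closed 3-braids [11].

The arborescent knots of Conway and of Bonahon and Siebenmann [12, 13] are the natural class beyond Montesinos knots. The volume estimates above use extreme coefficients, which are controlled by a semiadequate diagram, and an arborescent knot need not have one [14]. The Alexander polynomial gives no bound at all on the volume of arborescent knots [15].

Here we prove that the Jones polynomial does. Let $\mathrm{tw}(K)$ be the least number of twist regions in a diagram of $K$, and let $\|V_K\|=\max_{|t|=1}|V_K(t)|$. This norm is at most the sum of the absolute values of the coefficients. We obtain two results for prime arborescent knots:

1. $\mathrm{tw}(K)\le(1+\|V_K\|)^C$ for an absolute constant $C$, with the resulting bound on the volume (Theorem 1).
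2. The Jones polynomial is finite-to-one on those of squarefree determinant (Theorem 2).

We do not settle the finiteness question for other determinants.

The proofs work near $t=-1$, where the first derivative of $V_K$ is related to the Casson–Walker invariant of the double branched cover [16]. On each Conway sphere, we split the state of a tangle into a rational tangle and a Jones–Wenzl projector. The two are orthogonal for Squier's form [17]. The sign of this form lets us replace the tangle by the projector at a known cost.

Section 2 sets up the states and the replacement inequality. Section 3 treats sums of two or three elementary states, using computations given in Appendices A and B. Section 4 cuts an arborescent knot into clusters and bounds the contribution of each. The two theorems are proved in Sections 5 and 6, and Section 7 discusses what remains open. Throughout, $c$ and $C$ denote small and large positive absolute constants, and the constants in $O(\cdot)$ are absolute.

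## 2 Tangles and Temperley–Lieb states

This section recalls the bracket of a tangle and derives the two positivity statements used later.

### 2.1 The bracket of a tangle

Let $\varphi>0$ be small. We fix the Kauffman variable $a$ by $a^2=ie^{i\varphi/2}$ and put
$$u=e^{i\varphi},\qquad \delta=-a^2-a^{-2}=2\sin(\varphi/2),\qquad r=\sqrt{1-\delta^2}.$$
The bracket, normalised to be $1$ on the unknot, satisfies $|\langle K\rangle|=|V_K(-u^{-1})|$.

A *state* is a vector $T=f[0]+g[\infty]$ depending analytically on $\varphi$, where $[0]$ and $[\infty]$ are the two crossingless tangles. Every four-ended tangle has a state. We set $F=rf$, $D=f+\delta g$ and $w=D/F$. We write $T_1+T_2$ for the tangle sum, and $\langle T,S\rangle$ for the bracket of the numerator closure of $T+S$. Both operations are bilinear, and
$$F(T_1+T_2)=\frac{F_1F_2}{r},\qquad D(T_1+T_2)=D_1D_2,\qquad \langle T,S\rangle=\frac{D_TD_S-F_TF_S}{\delta}.\tag{2.1}$$
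In particular, $\langle T_1+T_2,T_3\rangle$ is symmetric in its three arguments.

Let $\tau$ add the crossing $a^{-1}[0]+a[\infty]$, so that $\tau(F,D)=a^{-1}(F,uD)$. Let $R$ be the quarter turn, which exchanges $f$ and $g$. For a word $\gamma$ in $\tau^{\pm1}$ and $R$, we have $\langle\gamma T,S\rangle=\langle T,\gamma^{\mathsf t}S\rangle$, where $\gamma^{\mathsf t}$ is the reversed word.

At $\varphi=0$, a nonzero tangle state is, up to a phase, a positive integer multiple of $(f,g)=(q,ip)$ with $p$ and $q\ge0$ coprime. The integer is its *content*, $p/q$ is its *slope* and $q$ is its *denominator*. Slopes add under tangle sum. The operators $\tau$ and $R$ act on them by $\lambda\mapsto\lambda+1$ and $\lambda\mapsto-1/\lambda$. The *intersection number* of $p/q$ and $p'/q'$ is $|pq'-p'q|$.

### 2.2 The invariant form and the projector

The Hermitian form
$$H(T)=\frac{|F|^2-|D|^2}{\delta^2}=-|f|^2-|g|^2-\frac2\delta\,\mathrm{Re}(f\bar g)$$
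is preserved by $\tau$ and by $R$. One checks that $R^2$ and $(R\tau)^3$ are scalars. Up to a phase, the action of a word therefore depends only on its image in $\mathrm{PSL}_2(\mathbb Z)$.

We put $\mathsf e=[\infty]$ and $\mathsf P=(\delta[0]-[\infty])/r$. Their coordinates $(F,D)$ are $(0,\delta)$ and $(\delta,0)$. Thus $\mathsf P$ is the multiple of the Jones–Wenzl projector with $H=1$, and at $\varphi=0$ it equals $-\mathsf e$. This is the smallest instance of the orthogonal splitting of a Temperley–Lieb module along states killed by the caps; see for instance [18].

If $\gamma\infty=\lambda$, we write $\mathsf e_\lambda=\gamma\mathsf e$ and $\mathsf P_\lambda=\gamma\mathsf P$. These *elementary states* are defined up to a phase. They have the signs $\varepsilon=H=-1$ and $+1$, respectively, and $\mathsf e_\lambda$ is the rational tangle of slope $\lambda$. By (2.1) and the invariance of $H$,
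$$|\langle \mathsf P_\lambda,S\rangle|^2-|\langle \mathsf e_\lambda,S\rangle|^2=\delta^2H(S).\tag{2.2}$$

For a state $T$ of slope $\lambda$, let $A$ and $B$ be the moduli of its coefficients along $\mathsf P_\lambda$ and $\mathsf e_\lambda$. We define $\alpha(T)=A-B$. These quantities are unchanged by words. Since $(\gamma^{\mathsf t})^{-1}\infty=-\lambda$, we have
$$H(T)=A^2-B^2,\qquad \delta A=|\langle T,\mathsf P_{-\lambda}\rangle|,\qquad \delta B=|\langle T,\mathsf e_{-\lambda}\rangle|.\tag{2.3}$$

**Proposition 2.1.** *Let $T$ have slope $\lambda$, let $H(T),H(S)\ge0$, and put $x=|\langle\mathsf P_\lambda,S\rangle|$. Then*
$$|\langle T,S\rangle|^2\ \ge\ \big(x^2-\tfrac12\delta^2H(S)\big)\,\alpha(T)^2+\tfrac12\delta^2H(S)\,H(T)\ \ge\ x^2\alpha(T)^2.\tag{2.4}$$
*The coefficients of $\alpha(T)^2$ and $H(T)$ in the middle expression are non-negative. Equality holds throughout for some $S$ with $H(S)=0$ and $x=1$.*

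*Proof.* Put $y=|\langle\mathsf e_\lambda,S\rangle|$, so that $y\le x$ by (2.2). Then $|\langle T,S\rangle|\ge Ax-By=\alpha x+B(x-y)$. We square this and use $2\alpha B=H(T)-\alpha^2$ and $2x(x-y)\ge x^2-y^2$. For equality, take $x=y=1$ with the two terms of $\langle T,S\rangle$ of opposite phase. ∎

### 2.3 Arborescent knots

An *arborescent knot* is the closure of a tangle built from copies of $[\infty]$ by $\tau^{\pm1}$, $R$ and sums. It is described by a tree whose edges carry words, whose leaves carry $\mathsf e$, and whose other vertices are trivalent. The word *vertex* always means a trivalent one.

Cutting the three edges at a vertex displays the knot as the closure of $T_1+T_2+T_3$. We call the $T_i$ the *branches* at that vertex. A branch is either a leaf, or of the form $\gamma(T'+T'')$ with $T'$ and $T''$ branches at the next vertex.

These descriptions hold up to half-turns of subtangles, as does the replacement of a word by another with the same image in $\mathrm{PSL}_2(\mathbb Z)$ [13]. Half-turns change neither the bracket nor the number of twist regions.

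For a prime knot, we take a tree with as few vertices as possible. Every rational branch then has denominator at least $2$. Indeed, a branch of integer slope could be absorbed in a word. A rational branch of slope $\infty$ would display the knot as a connected sum of two arborescent knots with fewer vertices.

More generally, a *network* $\mathcal K$ is such a tree, with leaves carrying $\mathsf e$ or $\mathsf P$, subject to two conditions:

- every rational branch, that is, every leaf $\mathsf e$ seen from its vertex, has denominator at least $2$;
- the integer $\det\mathcal K=|\langle\mathcal K\rangle|_{\varphi=0}$ is nonzero.

At each vertex, at most one branch then has slope $\infty$. We put $\nu(\mathcal K)=|\langle\mathcal K\rangle|/\det\mathcal K$. We call $\varphi$ *admissible* if $|F|^2\ge2$ for every rational branch.

**Proposition 2.2.** *Let $\varphi$ be admissible. If each of $T_1,T_2$ is a rational branch or has $H\ge0$, then $H(T_1+T_2)\ge0$. In particular, every non-rational branch has $H\ge0$.*

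*Proof.* A rational branch has $|D|^2=|F|^2+\delta^2\le|F|^2/r$. In all cases, therefore, $|D_i|\le r^{-1/2}|F_i|$. Now apply (2.1). ∎

Regions invariant under series and parallel composition are used in a similar way for Tutte polynomials in [19].

## 3 Sums of elementary states

This section gives the local estimates, uniformly in the slopes.

### 3.1 One state

**Proposition 3.1.** *Let $\lambda$ have denominator $q\ge1$, with $q\varphi\le c$. The states $\mathsf e_\lambda$ and $\mathsf P_\lambda$ have the same values of $G=|FD|$ and of $\arg w$, and*
$$G=q^2\big(1-v\varphi^2+O(q^4\varphi^4)\big),\qquad \arg w=\lambda\varphi+\kappa\varphi^3+O(q^3\varphi^5),\qquad -\log|w|=\frac{\varepsilon\varphi^2}{2q^2}+O(\varphi^4).$$
*Here $0\le v-\frac1{2q^2}\le\frac{q^2}4$ and $|\kappa|\le\frac q{12}$. Moreover, $v=\frac12$ if $q=1$, and $\kappa=0$ if $q\le2$.*

The proof is in Appendix A. In the rest of this section, the $L_i$ are elementary states with finite slopes $\lambda_i$, denominators $q_i$ and signs $\varepsilon_i$. We assume that $q_i\ge2$ whenever $\varepsilon_i=-1$. From (2.1),
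$$|\langle L_1+L_2,L_3\rangle|^2=\frac{4G_1G_2G_3}{r\delta^2}\Big(\sinh^2\frac y2+\sin^2\frac\psi2\Big),\qquad e^{-y+i\psi}=r\,w_1w_2w_3.\tag{3.1}$$

### 3.2 Two states

Let $q$ be the denominator of $\lambda_1+\lambda_2$. We put
$$Q=q_1q_2,\qquad n=Q/q,\qquad \xi=q^2\Big(1+\frac{\varepsilon_1}{q_1^2}+\frac{\varepsilon_2}{q_2^2}\Big).$$
Then $n$ is the content of $L_1+L_2$, and $q^2/2\le\xi\le3q^2$. If $q_1\varphi,q_2\varphi\le c$, then with $y_0=-\log|rw_1w_2|$,
$$H(L_1+L_2)=\frac{2G_1G_2\sinh y_0}{r\delta^2}=n^2\xi\,\big(1+O((q_1^2+q_2^2)\varphi^2)\big).\tag{3.2}$$

**Proposition 3.2.** *Let $Q\varphi\le c$. The state $L_1+L_2$ has $A=\frac n2(\xi+1)(1+O(Q^2\varphi^2))$ and $\alpha\ge n/4$. If $n=1$, then*
$$\xi\ge3,\qquad \alpha=1+O(Q^2\varphi^2),\qquad \alpha^2\ge e^{-0.44(\xi-1)\varphi^2}.$$

*Proof.* We compute $A$ and $B$ from (2.3) and the identity (3.1), with a third state of slope $-\lambda_1-\lambda_2$. In both cases,
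$$\psi=\kappa\varphi^3+O(Q^3\varphi^5),\qquad \kappa=\kappa_1+\kappa_2+\kappa_3=O(Q).$$
The values of $y$ for $A$ and $B$ are
$$y_\pm=y_0\pm y_3=\frac{(\xi\pm1)\varphi^2}{2q^2}+O(\varphi^4),\qquad \sinh y_3=\frac{\delta^2}{2G_3}.$$
This gives the estimate for $A$. By (3.2) and $\xi\ge\frac12$, we get $\alpha\ge H/(2A)\ge n/4$.

Now let $n=1$. Appendix B shows that $\xi\ge3$ and $\xi-1\ge0.6q^2$, so both $y_\pm$ are of order $\varphi^2$. Expanding $\alpha=H/(A+B)$ gives
$$\alpha^2=\frac{G_1G_2}{rG_3}\Big(1-\frac{\psi^2}{y_+y_-}+O(q^4\varphi^4)\Big)=1-\ell\varphi^2+O(q^4\varphi^4),$$
where
$$\ell=v_1+v_2-v_3-\frac12+\frac{4\kappa^2q^4}{\xi^2-1}.\tag{3.3}$$
Appendix B also shows that $\ell\le0.43(\xi-1)$. For small $c$, the error term is absorbed by the remaining $0.01(\xi-1)\varphi^2$. ∎

### 3.3 Three states

Let $q_1\le q_2\le q_3$ and $\Lambda=\lambda_1+\lambda_2+\lambda_3\ne0$. With $Q,q,n,\xi$ as above, we put
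$$\Delta=Qq_3|\Lambda|,\qquad \nu_0=\frac{|\langle L_1+L_2,L_3\rangle|}{\Delta},\qquad s=\frac{\varphi}{|\Lambda|},\qquad k=\frac{q_3\,n}{q\,\Delta}.$$
The integer $\Delta$ is the determinant, and $k$ measures the twisting between $L_1+L_2$ and $L_3$. If $\Delta=1$, the $q_i$ are pairwise coprime. We write $\|x\|_*$ for the distance from $x$ to $2\pi\mathbb Z$.

**Proposition 3.3.**

*(i) If $(q_3+\Delta)\varphi\le c$, then $\nu_0\ge c(1+s)$. If also $\Delta=1$, then $\nu_0^2\ge1+s^2/50$.*

*(ii) If $(Q+\Delta)\varphi\le c$, then $\nu_0\ge c$ and*
$$|F(L_3)|\ge c\,\|k\varphi\|_*/\varphi-1.\tag{3.4}$$
*If also $\Delta=1$, then $\nu_0^2\ge1+\sin^2(k\varphi/2)-CQ^2\varphi^2$.*

*(iii) If $Q$ and $\Delta$ are bounded and $\xi>1$, then as $\varphi\to0$, uniformly in $k$,*
$$\nu_0=\tfrac12\big|\xi+1-(\xi-1)e^{ik\varphi}\big|+o(1).$$

*Proof.* (i) In (3.1), we have $\psi=\Lambda\varphi+\kappa\varphi^3+O(q_3^3\varphi^5)$ and $y=\frac12\chi\varphi^2+O(\varphi^4)$, where $\kappa=\sum\kappa_i$ and $\chi=1+\sum\varepsilon_i/q_i^2\ge\frac14$. Hence $|\psi|+y\ge c(|\Lambda|\varphi+\varphi^2)$, which is the first claim.

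For $\Delta=1$, the same expansions give $\nu_0^2\ge1+(E-Cq_3^2\varphi^2)s^2$, with
$$E=\frac{\chi^2}4+2\kappa\Lambda+\Lambda^2\Big(\frac12+\frac{1-\Lambda^2}{12}-v_1-v_2-v_3\Big).\tag{3.5}$$
Appendix B shows that $E\ge1/45$.

(ii) Choose $\gamma$ with $\gamma\infty=\lambda_1+\lambda_2$, such that the slope $\mu'$ of $\gamma^{\mathsf t}\mathsf P$ lies in $[0,1)$. Let $\mu$ be the slope of $\gamma^{\mathsf t}L_3$. Words preserve intersection numbers. Hence $\mu'$ and $\mu$ have the denominators $q$ and $\Delta/n$, and $|\mu-\mu'|=k$. Proposition 3.1 applies to both slopes.

The number $\delta|F(L_3)|$ is the modulus of the determinant of the pair $(L_3,\mathsf e)$ in the coordinates $(F,D)$. This modulus is unchanged by $\gamma^{\mathsf t}$. Afterwards it has the form $|FF'|\,|w-w'|$, where $|F|,|F'|,|w|,|w'|\ge\frac12$ and $\arg(w/w')=\pm k\varphi+O((Q+\Delta)\varphi^3)$. This proves (3.4).

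There is a phase $\vartheta$ such that for every $S$, with $F$ and $w$ evaluated on $\gamma^{\mathsf t}S$,
$$|\langle L_1+L_2,S\rangle|^2=|F|^2\Big((A-B|w|)^2+4AB|w|\sin^2\frac{\vartheta+\arg w}2\Big).\tag{3.6}$$
For $S=L_3$, we have $|F|\ge\Delta/(2n)$ and $A-B|w|=\alpha+O(nQ^2\varphi^2)$. Thus $\nu_0\ge c$.

Let $\Delta=1$. Taking $S=\mathsf P$, the left side of (3.6) and $|F|^2$ are both $Q^2(1+O(Q^2\varphi^2))$. Since $\alpha=1+O(Q^2\varphi^2)$ and $AB\ge1$, it follows that $\|\vartheta\|_*=O(Q\varphi)$. Taking $S=L_3$ now gives the last claim.

(iii) Here $A\to\frac n2(\xi+1)$ and $B\to\frac n2(\xi-1)>0$. Taking $S=\mathsf P$ in (3.6) gives $\|\vartheta\|_*\to0$, and taking $S=L_3$ gives the formula. ∎

## 4 Decomposition into clusters

This section combines the local estimates along the tree.

### 4.1 Branches

To each branch $T$ of a network, we attach three numbers $\xi,\sigma,n$, a set of vertices called its *core*, and a list of smaller networks called its *pendants*. For a leaf, $\xi=\varepsilon$ and $\sigma=n=1$, and the core and the list are empty. Otherwise $T=\gamma(T_1+T_2)$ is formed at a vertex $v$, and there are two cases.

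*Both slopes are finite.* Let $L_i=T_i$ if $T_i$ is rational, and $L_i=\mathsf P_{\lambda_i}$ otherwise. Let $Q_v,n_v,\xi_v,\alpha_v$ be the quantities of Section 3.2 for $L_1+L_2$. We set
$$\xi(T)=q^2\Big(1+\frac{\xi(T_1)}{q_1^2}+\frac{\xi(T_2)}{q_2^2}\Big),\qquad \sigma(T)=Q_v^2+q_2^2\,\sigma(T_1)+q_1^2\,\sigma(T_2),$$
and $n(T)=n_v\,n(T_1)\,n(T_2)$. The core consists of $v$ and the cores of $T_1$ and $T_2$. The pendants are those of $T_1$ and $T_2$.

*One slope, say that of $T_1$, is infinite.* Then $\xi,\sigma,n$ and the core are those of $T_1$. The pendants are those of $T_1$, together with the network $\langle T_2,\mathsf P\rangle$.

The content of $T$ is $n(T)$ times the product of the determinants of its pendants. For non-rational $T$, induction gives
$$\xi\le\sigma\le3n^2\xi,\qquad \sum_{v\in\text{core}}Q_v^2\le\sigma,\qquad \sum_{v\in\text{core}}(\xi_v-1)\le\xi-1\ \text{ if } n=1.\tag{4.1}$$
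For $\sigma\le3n^2\xi$, one uses that the rational summands subtract at most $Q_v^2/2$ from $Q_v^2+q_2^2\xi(T_1)+q_1^2\xi(T_2)$. We put
$$W(T)=n(T)\prod_{\text{pendants }\mathcal K'}|\langle\mathcal K'\rangle|,\qquad \omega(T)=\prod_{v\in\text{core}}\frac{\alpha_v}{n_v},$$
and let $j(T)$ be the number of core vertices with $n_v>1$.

**Proposition 4.1.** *Let $\varphi$ be admissible, and let $T$ be a non-rational branch with $\varphi^2\sigma\le c$. Then*
$$\alpha(T)\ge\omega W,\qquad \omega\ge4^{-j}e^{-\varphi^2\sigma},\qquad H(T)\ge16^{-j}\,W^2\,\xi\, e^{-C\varphi^2\sigma}.$$
*If $n(T)=1$, then $\omega^2\ge e^{-0.44(\xi-1)\varphi^2}$.*

*Proof.* The bounds on $\omega$ follow from Proposition 3.2 and (4.1). We prove the other two by induction.

Suppose that $T_1$ has slope $\infty$. By (2.1), $A(T)=A(T_1)|F_2|/r$ and $B(T)=B(T_1)|D_2|$. Since $|D_2|\le|F_2|/r$, we get
$$\alpha(T)\ge\alpha(T_1)|F_2|,\qquad H(T)\ge H(T_1)|F_2|^2.$$
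This suffices, because $|F_2|=|\langle T_2,\mathsf P\rangle|$.

Suppose that both slopes are finite. Choose $S$ giving equality in Proposition 2.1 for $T_1+T_2$. By Proposition 2.2, we may apply (2.4) to replace each non-rational $T_i$ in $\langle T_1+T_2,S\rangle$ by $L_i$, one after the other. Thus $\alpha(T)\ge\alpha_v\prod\alpha(T_i)$, the product being over the non-rational summands. This proves the first bound.

For the last bound, we may assume $W\neq0$ and rescale each $T_i$ so that $4^{-j(T_i)}W(T_i)=1$. By (2.4) with $S=\mathsf P$ and Proposition 3.1,
$$|F_i|^2\ge b_i:=q_i^2\,e^{-C'\varphi^2(\sigma(T_i)+q_i^2)},$$
where $C'$ does not depend on $C$. Also $H(T_i)\ge h_i$, where $h_i=-1$ for rational $T_i$ and $h_i=\xi(T_i)e^{-C\varphi^2\sigma(T_i)}$ otherwise. We have
$$\delta^2H(T)=r^{-2}|F_1F_2|^2-\prod_{i=1,2}\big(|F_i|^2-\delta^2H(T_i)\big).$$
Replacing $H(T_i)$ by $h_i$, and then $|F_i|^2$ by $b_i$, can only decrease the right side. Hence
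$$H(T)\ge b_1b_2+h_1b_2+h_2b_1-\delta^2h_1h_2.$$
If neither summand is rational, we group this as $b_1b_2+h_1(b_2-\delta^2h_2)+h_2b_1$. If only $T_2$ is rational, we group it as $(b_2-1)b_1+h_1(b_2+\delta^2)$.

For $C$ large compared with $C'$, each term is at least $e^{-C\varphi^2\sigma(T)}$ times its value at $\varphi=0$, because $\sigma(T)\ge\sigma(T_1)+\sigma(T_2)+Q_v^2$. These values add up to $n_v^2\,\xi(T)$. If both summands are rational, we use (3.2). ∎

### 4.2 Clusters

Each edge of a network separates two branches. Let $X(\mathcal K)$ be the maximum, over the edges, of the smaller of their two values of $\sigma$. Orient each edge away from the side with the smaller value, and each leaf edge away from its leaf. If $\mathcal K$ has a vertex, this orientation has a sink. The three branches at a sink have $\sigma\le X(\mathcal K)$.

A *cluster* of $\mathcal K$ is one of the following.

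- **(a)** An edge between two vertices, with the cores of its branches $T_1,T_2$. Its pendants are those of $T_1$ and $T_2$.
- **(b)** A vertex with branches $T_1,T_2,T_3$ of finite slope, with their cores. We call the vertex a *finite centre*. The pendants are those of the $T_i$. We define $L_i$ as in Section 4.1 and use the notation of Section 3.3.
- **(c)** A vertex whose branch $T_1$ has slope $\infty$, with the core of $T_1$. The pendants are those of $T_1$, together with $\langle T_2,\mathsf P\rangle$ and $\langle T_3,\mathsf P\rangle$.
- **(d)** The whole of $\mathcal K$, if it is a pendant without vertices.

The *index* of a cluster is $\det\mathcal K$ divided by the determinants of its pendants. It is a positive integer, divisible by the product of the $n_v$ over its cores. We write $\omega$ for the product of the $\omega(T_i)$ over these cores, and $j$ for the sum of the $j(T_i)$.

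A cluster is *good* if it has index $1$, is not of type (a), and is not of type (c) with $T_2$ or $T_3$ rational.

**Proposition 4.2.** *Let $\varphi$ be admissible, with $\varphi\det\mathcal K\le c$. Suppose that $\varphi^2\sigma\le c$ for the branches whose cores lie in the cluster. Then*
$$\nu(\mathcal K)\ge g\prod_{\text{pendants }\mathcal K'}\nu(\mathcal K'),$$
*where $g$ satisfies the following bounds, according to the type.*

- *(a) $g\ge c\,4^{-j}\big(1+\varphi\sqrt{\sigma(T_1)\sigma(T_2)}/\det\mathcal K\big)$.*
- *(b) $g\ge\omega\nu_0$. If the cluster is good and $q_3\varphi\le c$, then $g\ge1+c\varphi^2$.*
- *(c) $g\ge\omega$. If the cluster is good, then $g\ge1+c(\xi(T_1)-1)\varphi^2$.*
- *(d) $g=1+O((\varphi\det\mathcal K)^2)$. If the cluster is good, then $g=1$.*

*Proof.* (a) Applying (2.4) twice gives $|\langle T_1,T_2\rangle|\ge\alpha(T_1)\alpha(T_2)|\langle\mathsf P_{\lambda_1},\mathsf P_{\lambda_2}\rangle|$. By Proposition 3.1, the last factor is at least half of its value at $\varphi=0$. This yields the term $1$. By (2.1), we also have
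$$|\langle T_1,T_2\rangle|\ge\frac{|F_1F_2|-|D_1D_2|}{\delta}\ge\delta\sqrt{H(T_1)H(T_2)}.$$
With Proposition 4.1 and $\sigma\le3n^2\xi$, this yields the other term.

(b) The first bound follows by replacing each $T_i$ by $L_i$. For the second, Proposition 3.3(i) suffices if the cores are empty.

Otherwise, let $T$ be the branch with the largest $\xi$, so that $\xi\ge3$, and put $z=(\xi-1)\varphi^2$. For small $c$, Proposition 4.1 gives
$$\alpha(T)^2\ge W^2e^{-0.44z},\qquad H(T)\ge W^2e^{-0.44z}\big(1+0.99(\xi-1)\big).\tag{4.2}$$
We replace the other two branches by their elementary states. Each replacement costs at most a factor $e^{-0.44z}$ in $g^2$. The sum $S$ of these two states has $H(S)\ge2.99$, by (3.2). The first inequality of (2.4) now gives
$$g^2\ge e^{-1.32z}\big(\nu_0^2+1.45z\big)\ge1+s^2/100.$$
Finally, $s\ge\varphi$.

(c) Put $S=T_2+T_3$. Then $|\langle\mathsf P,S\rangle|=|F_2F_3|/r$, and (2.4) gives $g\ge\omega$. If the cluster is good, then $|w_2|,|w_3|\le1$. Hence $\delta^2H(S)\ge\delta^2|\langle\mathsf P,S\rangle|^2$. When the core is not empty, (2.4) and (4.2) give $g^2\ge e^{-0.44z}(1+0.49z)$. When it is empty, $\xi=\omega=1$.

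(d) This is Proposition 3.1. A good cluster is $\langle\mathsf P_\lambda,\mathsf P\rangle$ with $\lambda$ an integer, and its bracket has modulus $1$. ∎

A pendant is obtained from $\mathcal K$ by replacing a branch of slope $\infty$ by the leaf $\mathsf P$. This preserves all slopes and does not increase any $\sigma$. We can therefore decompose a knot $K$ completely: choose a cluster, then a cluster at a sink of each pendant, and so on. All branches at these sinks have $\sigma\le X(K)$.

The indices in such a decomposition multiply to $d=\det K$. Hence $\sum j\le\log_2d$. A cluster of type (c) with a rational branch has a pendant of type (d) and index at least $2$. It follows that at most $1+2\log_2d$ clusters are not good.

## 5 Twist number and volume

This section chooses $\varphi$ so that a complicated tree forces $\nu(K)$ to be large.

**Theorem 1.** *There is an absolute constant $C$ such that every prime arborescent knot $K$ satisfies*
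$$\mathrm{tw}(K)\le(1+\|V_K\|)^C.$$
*If $K$ is hyperbolic, then $\mathrm{vol}(S^3\setminus K)\le10\,v_{\rm tet}(1+\|V_K\|)^C$, where $v_{\rm tet}$ is the volume of the regular ideal tetrahedron.*

*Proof.* A hyperbolic knot having a diagram with $m$ twist regions has volume at most $10v_{\rm tet}(m-1)$, by the appendix of Agol and Thurston to [5]. It suffices to prove the first claim.

Put $M=1+\|V_K\|\ge2$. Then $d\le M$ and $\nu(K)\le M$ for all $\varphi$. A two-bridge knot has $\mathrm{tw}=O(\log M)$ by Euclid's algorithm, so we assume that the tree has a vertex. Let $N=M^{C_0}$, where $C_0$ is a large absolute constant.

**Step 1: choice of the scale.** If $X=X(K)>N^{12}$, we start the decomposition with a cluster of type (a) at an edge realising $X$. In that case we put
$$\varphi_e=\frac{Nd}{\sqrt{\sigma(T_1)\sigma(T_2)}}<N^{-10}.$$
Otherwise we start at a sink.

Call a finite centre $v$ *wide* if $Q>N^3$, and *narrow* otherwise. For a wide centre, put $\varphi_v=N|\Lambda|$. If there are at least $N$ narrow centres, let $k^*$ be the $\lceil N\rceil$-th largest of their values $k$. Omitting the terms that are not defined, we set
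$$\Theta=\min\{N^{-10},\ \varphi_e,\ \varphi_v\ (v\text{ wide}),\ 1/k^*\},\qquad I=[\Theta,2\Theta].$$

For $\varphi\in I$, all the branches used in the decomposition have $\varphi^2\sigma\le4N^{-8}$. At a wide centre, $q_3\varphi\le2Nd/Q\le2/N$. Fewer than $N$ narrow centres have $k\Theta>1$.

**Step 2: admissibility.** A rational branch with $q\varphi\le c$ has $|F|^2\ge2$, by Proposition 3.1. Rational summands at core vertices have $q^2\le\sigma$, and those at a vertex with a branch of slope $\infty$ have $q\le d$. The only case left is the branch $L_3$ at a narrow centre with $q_3\varphi>c$.

There $k\ge q_3/(Qd)$ is large. If $k\Theta\le1$, then (3.4) gives $|F|^2\ge2$ on all of $I$. If $k\Theta>1$, it does so outside a set of relative measure $O(\Theta)$. The inadmissible part of $I$ therefore has relative measure $O(N\Theta)<1/100$.

**Step 3: contributions of the clusters.** Let $\varphi\in I$ be admissible. By Propositions 3.3 and 4.2, every cluster has $g\ge c\,4^{-j}$. The clusters that are not good thus contribute together at least $M^{-C_1}$, with $C_1$ independent of $C_0$.

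A good cluster at a narrow centre satisfies
$$g^2\ge1+\sin^2(k\varphi/2)-CN^{-8}.\tag{5.1}$$
Those with $k\Theta>1$ therefore contribute together at least $\frac12$. If $k\Theta\le1$ and $q_3\varphi>c$, then $cN^{-3}\le k\varphi\le2$, and (5.1) gives $g\ge1+c\varphi^2$.

Proposition 4.2 covers the remaining good clusters. Apart from the narrow centres with $k\Theta>1$, every good cluster thus has $g\ge1$. It has $g\ge1+c\varphi^2$ if it contains a finite centre or a core vertex.

**Step 4: the scale is $N^{-10}$.** Suppose that $\Theta=\varphi_e$ or $\Theta=\varphi_v$. The corresponding cluster has $g\ge c\,4^{-j}N$, by Proposition 4.2(a) or Proposition 3.3(i). For large $C_0$, this contradicts $\nu(K)\le M$.

Suppose that $\Theta=1/k^*$. Then at least $N/2$ good narrow centres have $k\Theta\ge1$. Each has $\|k\varphi\|_*\ge\frac1{10}$ on at least three quarters of $I$. At some admissible $\varphi$, this holds for at least $N/4$ of them. By (5.1),
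$$\nu(K)\ge\tfrac12M^{-C_1}(1+c)^{N/4}>M,$$
which is again a contradiction.

Hence $\Theta=N^{-10}$. It follows that $X\le N^{12}$, and that $Qq_3\le N^{12}$ at every wide centre.

By Step 3, at most $CN^{20}\log M$ clusters contain a finite centre or a core vertex. Each contains at most $3X$ core vertices, by (4.1). Every leaf of the tree of $K$ is adjacent to such a vertex, or else lies in a cluster of type (d) and index at least $2$. So the tree has at most $M^C$ leaves, and at most $2M^C$ edges.

**Step 5: the words.** At each vertex, either some branch has slope $\infty$, or two branches have denominators with product at most $N^{12}$. In both cases, for each ordering of the branches, one of the slopes $\lambda_1$ and $-\lambda_2-\lambda_3$ has denominator at most $N^{12}$. The intersection number of these two slopes is at most $d$.

Slopes with intersection number $m\geq 1$ are at distance $O(1+\log m)$ in the Farey graph. Hence $\lambda_1$ and $\lambda_2+\lambda_3$ are both at distance $O(\log M)$ from $\infty$.

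We apply this at both ends of an edge. Its word moves $\infty$ by a distance $O(\log M)$. In $\mathrm{PSL}_2(\mathbb Z)$, it is therefore a product of $O(\log M)$ powers of $\tau$ separated by copies of $R$. Each power gives at most one twist region, and summing over the edges ends the proof. ∎

## 6 Knots with a given Jones polynomial

After Theorem 1, only the lengths of the twist regions remain to be bounded. This section does so when the determinant is squarefree.

**Theorem 2.** *Let $V$ be a Laurent polynomial such that $V(-1)$ is squarefree. Only finitely many prime arborescent knots have Jones polynomial $V$.*

*Proof.* Suppose that there is an infinite sequence of them. There are finitely many two-bridge knots of determinant $d=|V(-1)|$, so we may assume that the trees have vertices.

By the proof of Theorem 1, the size of the tree and $X$ are bounded, and so are two of the three denominators at every vertex. We pass to a subsequence with a fixed tree and a fixed decomposition into clusters at sinks, in which every denominator is constant or tends to infinity. Call a vertex *unbounded* if one of its denominators tends to infinity. Such a vertex has three finite slopes.

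**Step 1: an unbounded vertex exists.** Suppose not. By flypes, we may assume that at each vertex two slopes lie in $[0,1)$. The third is then $\infty$ or has modulus at most $d+2$. All slopes thus lie in a finite set.

A leaf is determined by its slope. The word on any other edge maps a pair of distinct slopes from a finite set to another such pair. This leaves finitely many possibilities for its image in $\mathrm{PSL}_2(\mathbb Z)$. There are finitely many choices of half-turns, and hence finitely many knots, a contradiction.

**Step 2: it can be made a centre.** Among $K$ and its iterated pendants, choose a network $\mathcal K$ that has an unbounded vertex while its own pendants have none. Let $v$ be an unbounded vertex of $\mathcal K$ nearest to the chosen sink.

If $v$ is not the sink, it lies in a core, and two of its branches have $\sigma\le X$. The third branch also has bounded $\sigma$. Indeed, the later vertices on the path from $v$ to the sink are not unbounded. Each branch leaving this path either has $\sigma\le X$ or belongs to a pendant, which has no unbounded vertex.

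We may therefore restart the decomposition of $\mathcal K$ with a cluster of type (b) at $v$. All branches used in the new decomposition have bounded $\sigma$. At $v$, the parameter $k$ tends to infinity.

**Step 3: the bracket is too large.** Every local sum $L_1+L_2$ that occurs has $\xi>1$. Otherwise $q=1$, so $q_1=q_2$, and one summand is rational. Then $n=q_1^2\ge4$ would divide $d$. By (3.2) and Proposition 3.2, every cluster therefore has $\omega\to1$ as $\varphi\to0$.

With $k$ the parameter at $v$, take $\varphi$ in $[\pi/(2k),\pi/k]$. The number of leaves is bounded. Each has a bounded denominator or satisfies (3.4) with its own parameter tending to infinity. As in Step 2 of the previous proof, we can choose $\varphi$ admissible.

Propositions 3.3(iii) and 4.2 show that every cluster has $g\ge1-o(1)$. At $v$, they give $g^2\ge\frac12(\xi^2+1)-o(1)$, where $\xi>1$ takes finitely many values. Hence $\liminf\nu(K)>1$. But $\nu(K)=|V(-e^{-i\varphi})|/d$ tends to $1$, since $V$ is fixed. ∎

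## 7 Conclusion

We have shown that the size of the Jones polynomial on the unit circle bounds the twist number and the volume of every prime arborescent knot. Only the values of $V_K$ near $t=-1$ enter the proof. We have not tried to optimise the exponent, and we do not know whether a bound logarithmic in $\|V_K\|$ holds.

For general determinants, Theorem 1 reduces the finiteness question to families in which finitely many twist regions vary in length. The obstacle to Theorem 2 in that case comes from sums such as $\mathsf e_\lambda+\mathsf e_{-\lambda}$. They have $\xi<1$, and twisting them decreases the modulus of the bracket.

## Appendix A. Expansions for elementary states

This appendix proves Proposition 3.1.

A word acts on $(F,D)$ by an element of $\mathrm U(1,1)$. Hence $|F(\mathsf P_\lambda)|=|D(\mathsf e_\lambda)|$ and $w(\mathsf P_\lambda)=1/\overline{w(\mathsf e_\lambda)}$, and it suffices to treat $\mathsf e_\lambda$.

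**The modulus.** The quantity $D$ is the bracket of a two-bridge link of determinant $q$. This link has a connected alternating diagram with at most $q$ crossings. By [3], the Jones polynomial of such a link has coefficients of alternating sign and span at most $q$. Up to a phase, $D/q$ is thus the generating function in $u$ of a probability law on $\{0,\dots,q\}$. Therefore
$$|D|^2=q^2\big(1-v'\varphi^2+O(q^4\varphi^4)\big),$$
where the variance $v'$ lies in $[0,q^2/4]$ and vanishes for $q=1$. Since $|F|^2=|D|^2-\delta^2$, we obtain the expansions of $G$ and $|w|$, with $v=v'+1/(2q^2)$.

**The argument.** Put $\zeta(\lambda)=D/f$ and $Y(\lambda)=(\zeta-1)/(u-1)$. The function $Y$ is the deformed rational number of [20]; its relation to the bracket is given in [21]. It satisfies $Y(0)=0$ and
$$Y(\lambda+m)=\frac{u^m-1}{u-1}+u^mY(\lambda),\qquad Y(-1/\lambda)=-\frac1{uY(\lambda)}.\tag{A.1}$$

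We claim that $|Y(\lambda)-\lambda|\le C_2|\varphi|$ for $|\lambda|\le\frac12$ and complex $\varphi$ with $|\varphi|\le c/q$. We use induction on $q$. Write $\lambda=-1/\mu$ and $\mu=m+\lambda'$, with $|\lambda'|\le\frac12$ and $2\le|\mu|\le q$. Then
$$|Y(\mu)-\mu|\le(C\mu^2+1.1\,C_2)|\varphi|\le|\mu|/10,$$
and so $|Y(\lambda)-\lambda|\le(C'+C_2/3)|\varphi|$. We take $C_2=2C'$ and then $c$ small.

It follows that $\log\zeta-i\lambda\varphi=O(|\varphi|^2)$ on this disc. By periodicity, this holds for all $\lambda$. The Taylor coefficients in $i\varphi$ are real, so Cauchy's estimate gives the stated expansion of $\arg w=\arg\zeta$.

**The bound on $\kappa$.** By the above,
$$\log\zeta=i\lambda\varphi-\tfrac12(1-q^{-2})\varphi^2+i\kappa\varphi^3+\cdots.$$
The second relation in (A.1) reads $(\zeta(\lambda)-1)(\zeta(-1/\lambda)-1)=\delta^2$. Comparing the terms of order $\varphi^4$ gives
$$p^2\kappa(-q/p)-q^2\kappa(p/q)=\frac{p^4-5p^2q^2+q^4+3}{12pq}.\tag{A.2}$$
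This is the reciprocity law of a generalised Dedekind sum [22]. Such sums were related to derivatives of deformed rationals in [23].

The function $\kappa$ is $1$-periodic and vanishes on the integers. By (A.2), it also vanishes for $q=2$. For $1\le q<|p|$, the numerator in (A.2) lies between $-3p^2q^2$ and $p^4-p^2q^2$. Its modulus is therefore at most $|p|q(|p|^3-q^3)$. Induction on the denominator now gives $q^2|\kappa|\le q^3/12$. ∎

## Appendix B. Two numerical inequalities

This appendix bounds the quantities $\ell$ and $E$ of Section 3.

**The bound on (3.3).** Here $q_1\le q_2$ are coprime and $q=q_1q_2$. There are three cases.

- If $q_1=q_2=1$, then $\xi=3$ and $\ell=0$.
- If $q_1=1<q_2$, then $\xi=2q^2\pm1$. Thus $\xi-1\ge\frac32q^2$ and $\xi^2-1\ge3q^4$. Also $|\kappa|\le q/6$. Hence $\ell\le q^2/4+q^2/27$.
- If $q_1\ge2$, then $q\ge6$ and $q_1^{-2}+q_2^{-2}\le\frac{13}{36}$. Thus $\xi-1\ge\frac{22}{36}q^2$ and $\xi^2-1\ge\frac{528}{1296}q^4$. We have $|\kappa|\le q/8$ if $q_1=2$, and $|\kappa|\le(1+\frac13+\frac14)\frac q{12}=\frac{19}{144}q$ otherwise. Hence
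$$\ell\le\Big(\frac{13}{144}+4\cdot\frac{19^2}{144^2}\cdot\frac{1296}{528}\Big)q^2<0.262\,q^2.$$

In each case, $\xi\ge3$, $\xi-1\ge0.6q^2$ and $\ell\le0.43(\xi-1)$.

**The bound on (3.5).** Here the $q_i$ are pairwise coprime and $1/|\Lambda|=\Pi:=q_1q_2q_3$. Let $\sum'$ run over the $q_i\ge2$. Proposition 3.1 gives
$$E\ge\frac{\chi^2}4-\frac{\sum'q_i}{6\Pi}-\frac{\sum'q_i^2}{4\Pi^2}+\frac{1-\sum q_i^{-2}}{2\Pi^2}.$$

- If no $q_i$ equals $1$, the last term is positive. The others are worst at $(2,3,5)$, where $\chi\ge\frac{539}{900}$. Hence $E\ge0.0896-0.0556-0.0106>\frac1{45}$.
- If exactly one equals $1$, then $\chi\ge\frac{59}{36}$ and $E\ge0.67-0.14-0.10-0.01$.
- If at least two equal $1$, then $\chi\ge\frac{11}4$ and $E\ge1.89-0.17-0.25-1$.

As a check, take the rational tangles of slopes $-\frac12,\frac13,\frac15$. Formula (3.5) gives the coefficient $E\Pi^2=48$ of $\varphi^2$. This agrees with the Jones polynomial $t^4+t^6-t^{10}$ of the $(3,5)$ torus knot.
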